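\documentclass{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}

\title{Fractal Growth of Diffusion Limited Aggregation\\ on Hierarchical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter{Introduction}

In Diffusion Limited Aggregation (DLA), introduced by Witten and Sander \cite{WS}, a cluster grows by one boundary site at a time, the site being chosen according to harmonic measure. In the dielectric breakdown model \cite{NPW} harmonic measure is first raised to a power $\eta>0$. The central conjecture is that the clusters are fractal: on a $d$-dimensional lattice a cluster of radius $L$ should have about $L^D$ sites, with $D<d$. For planar DLA simulations give $D\approx1.71$. The accepted explanation is the Mullins--Sekerka instability \cite{MS}. A part of the cluster which is slightly ahead attracts more particles, so that microscopic noise should be amplified until it is visible at every scale.

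On $\mathbf Z^d$ the known bounds on $D$ go in the opposite direction. Kesten \cite{K} proved $D\ge(d+1)/2$, and Losev and Smirnov \cite{LS} obtained lower bounds for the dielectric breakdown model. Eberz-Wagner \cite{EW} showed that the number of holes of planar DLA tends to infinity, and singled out the lack of any nontrivial lower bound on the radius. Recently Dembo and Junge \cite{DJ} proved that the boundary has linear size and that a positive fraction of sites stays vacant. None of these results excludes a cluster of positive density. Sparse growth has been established in other settings: on exponentially weighted trees by Barlow, Pemantle and Perkins \cite{BPP}, for walks with long jumps \cite{AABK}, on cylinders with a rapidly mixing base \cite{BY}, and on a random planar map \cite{GP}.

We prove fractality on hierarchical lattices. These include the Migdal--Kadanoff diamond lattices \cite{BO}, which are the usual hierarchical substitutes for $\mathbf Z^d$, and the planar bounded degree graphs of Laakso type \cite{LP}. The walk is simple random walk and the sticking rule is that of Witten and Sander. Without noise the cluster would occupy every site of these lattices. We show that any amount of noise, for any $\eta>0$, lowers the dimension by at least a fixed amount. For DLA on the classical two-dimensional diamond lattice we obtain
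\[
\log_23\le D<2 ,
\]
where $\log_23=1.58\ldots$ exceeds Kesten's $3/2$. For diamonds with a large scale factor we determine $d-D$ to leading order. As far as we know, this is the first proof that the instability by itself makes DLA fractal on a lattice of polynomial growth. We do not settle the conjecture on $\mathbf Z^d$. Nor do we prove that the limit defining $D$ exists; our bounds apply to both the upper and the lower limit.

These lattices were studied by approximate renormalization in \cite{N}. The picture of competing branches is due to Halsey \cite{H}, and Ball and Somfai \cite{BS} argued that noise organizes itself from an arbitrarily small input. As in \cite{BPP}, we use continuous time to make different branches independent.

The idea of the proof is as follows. Suppose that the cluster fills nearly everything. Then parallel branches must reach the vertex where they meet at nearly the same moment. Delay the winner of such a close race a little. During the extra time the losers are near the meeting point, where they draw a very large current, and this causes a much longer delay at the next scale. A delay at a single site is thus multiplied by a huge factor at each scale where the race is close. The product of these factors is at most exponential in the number of scales, because the total growth time is. So a positive fraction of the races are not close, and each of them leaves a hole.

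\chapter{Fractal Growth on Hierarchical Lattices}

\section{Description of the Model and Statement of Results}

A \emph{network} is a finite connected graph with a near pole $o$ and a far pole $z$. Its other vertices are \emph{interior}, and its edges are unit resistors. Fix integers $a\ge0$, $b\ge2$, $s\ge2$, and let $G_0$ be a single edge. To obtain $G_k$, join $s$ copies of $G_{k-1}$ in series to form a \emph{branch}, join $b$ branches in parallel to form a \emph{bundle}, and attach $a$ further copies of $G_{k-1}$ in series at each end of the bundle. Put
\[
\ell=2a+s,\qquad h=2a+bs,\qquad r=2a+s/b,\qquad d=\log h/\log\ell .
\]
The poles of $G_n$ are at distance $L=\ell^n$, the resistance between them is $r^n$, and there are $h^n=L^d$ edges. For $a=0$ this is the diamond lattice, with $b=s^{d-1}$. For $a\ge1$ the degrees are at most $b+1$.

Give each interior site $x$ a threshold $\xi_x>0$, and start with the cluster $A=\{o\}$. Let $\partial A$ be the set of sites outside $A$ which have a neighbor in $A$, and let $\bar A=A\cup\partial A$. Let $V$ vanish on $\bar A$, equal $1$ at $z$, and be harmonic elsewhere. The current $J(x)=\sum_{y\sim x}V(y)$, $x\in\partial A$, is proportional to the hitting distribution of $\partial A$ for simple random walk from $z$. Each $x\in\partial A$ collects a dose at rate $J(x)^\eta$ and joins $A$ when its dose reaches $\xi_x$. We stop as soon as $z\in\partial A$. On $G_n$, let $T_n$ be this time and $N_n$ the final size of the cluster.

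The thresholds are independent, with a common density bounded by $\beta e^{-u/\beta}$ for some $\beta<\infty$. We call such a law \emph{admissible}. Exponential thresholds of mean one give the dielectric breakdown model, and DLA if $\eta=1$. Gamma thresholds and $\eta=1$ give noise-reduced DLA, in which a site must be hit a prescribed number of times. Couple the processes for different $n$ in any way, and set
\[
D_-=\liminf_{n\to\infty}\frac{\log N_n}{\log L},\qquad D_+=\limsup_{n\to\infty}\frac{\log N_n}{\log L}.
\]

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is $\varepsilon=\varepsilon(a,b,s,\eta)>0$ such that, for every admissible law,
\[
\E N_n=O(L^{d-\varepsilon}).
\]
In particular $D_+\le d-\varepsilon$ almost surely.
\end{theorem}

Note that $\varepsilon$ does not depend on the law of the thresholds, however concentrated it is.

For $a\ge1$, identify $G_n$ with the first copy of $G_n$ in $G_{n+1}$. The union $G_\infty$ is a planar graph of bounded degree, in which the ball of radius $R$ about $o$ has volume of order $R^d$. The far pole of $G_n$ separates $G_n$ from infinity. Hence growth with particles from infinity is well defined, and inside $G_n$ it adds the same sites in the same order as the process above. Let $A_j$ be the cluster after $j$ steps and $A_\infty=\bigcup_jA_j$. A \emph{hole} is a finite component of the complement.

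\begin{corollary}\label{cor}
On $G_\infty$, with probability 1,
\[
\liminf_{j\to\infty}\frac{\log\operatorname{rad}(A_j)}{\log j}\ge\frac1{d-\varepsilon}>\frac1d .
\]
Moreover there is $c>0$ such that, with probability 1, for a set of $n$ of positive lower density, $A_\infty$ has a hole in $G_n$ with at least $c|G_n|$ sites.
\end{corollary}

The other two results concern diamond lattices and exponential thresholds.

\begin{theorem}\label{thm:lower}
Let $a=0$ and $\omega=\sum_{i=1}^s(i/s)^\eta$. With probability 1,
\[
D_-\ge\min(\eta,1)\,(d-1)+\log_s\omega .
\]
\end{theorem}

Thus $d-1<D_-\le D_+<d$ for all $\eta\ge1$. If $d\ge2$, the bound is at least $\log_s\sum_ii^\eta$, so $1<D_-\le D_+<d$ for all $\eta>0$. These are the inequalities conjectured for $\mathbf Z^d$ in \cite{LS}. In particular the transition to dimension one at a finite $\eta$, predicted for the plane in \cite{Ha}, does not occur here. For $b=s=2$ and $\eta=1$ the bound is $\log_23$.

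\begin{theorem}\label{thm:value}
Let $a=0$ and $\eta=1$. Let $s\to\infty$, with $d$ staying in a compact subset of $(1,\infty)$. With probability 1, both $D_-$ and $D_+$ are equal to
\[
d-\frac{\pi+o(1)}{6\,\sqrt{s\log b}\;\log s},
\]
where the error term is bounded by a deterministic quantity tending to $0$.
\end{theorem}

\section{Outline}

In Section \ref{sec:rules} we express the growth in a network through the growth in its parts. In Section \ref{sec:bal} we say what a close race is, and show that a race which is not close leaves a hole. Section \ref{sec:delay} shows that close races amplify delays. In Section \ref{sec:back} we follow a delay through all scales. Here we must deal with the fact that the cells on the winning path are not typical cells. Theorem \ref{thm:main} is proved in Section \ref{sec:compl}, and the remaining theorems in the last two sections.

\medskip\noindent{\bf Notation.} The copies of $G_k$ from which $G_n$ is built are its \emph{$k$-cells}. A $k$-cell has $h$ \emph{children}, which are $(k-1)$-cells. A cell is \emph{entered} when its near pole joins the cluster.

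The \emph{free growth} of a subnetwork $X$ is the process run on $X$ alone, with the thresholds of its interior sites. We write $T_X$ for its duration, $N_X$ for its final size, and $C_X(t)=\sum_xJ(x)$ for the conductance between $\bar A$ and the far pole at time $t<T_X$. By Rayleigh monotonicity $C_X$ is a nondecreasing step function, which we take right-continuous. For a function $F\ge0$ let
\[
I_X(F)=\int_0^{T_X}F(C_X(t))\,dt .
\]
For a single edge $T_X=0$ and $N_X=1$.

\section{Growth in Series and in Parallel}\label{sec:rules}

\begin{proposition}\label{prop:rules}
i) Let $X$ consist of $Y_1,\dots,Y_j$ in series. Let $v_i$ be the junction of $Y_i$ and $Y_{i+1}$, and let $\rho_i$ be the total resistance of $Y_{i+1},\dots,Y_j$, with $\rho_j=0$. The cluster performs a time change of the complete free growth of $Y_1$, then adds $v_1$, then passes to $Y_2$, and so on. With $F^\rho(c)=(1+\rho c)^\eta F\big(c/(1+\rho c)\big)$ we have
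\begin{equation}\label{eq:series}
I_X(F)=\sum_{i\le j}I_{Y_i}(F^{\rho_i})+\sum_{i<j}\xi_{v_i}\,\rho_i^\eta\,F(1/\rho_i).
\end{equation}
ii) In a bundle $P$ the branches $B_1,\dots,B_b$ perform their free growths until the time $T_P=\min_iT_{B_i}$, and $C_P=\sum_iC_{B_i}$.
\end{proposition}

\begin{proof}
Suppose that the near pole of $Y_i$ is occupied and its far pole is not in $\bar A$. The earlier factors are cut off from $z$ and get no current. The later ones are untouched and act as one resistor $\rho_i$. If $Y_i$ has conductance $c$ in its present state, then its far pole has potential $1/(1+\rho_ic)$, and $X$ has conductance $c/(1+\rho_ic)$. All currents in $Y_i$ are those of the free growth multiplied by this potential. So the free growth is slowed down by the factor $(1+\rho_ic)^\eta$. Once $v_i\in\partial A$, this site takes the whole current $1/\rho_i$, and it joins after time $\xi_{v_i}\rho_i^\eta$. This proves (i). The branches of a bundle share only the poles, whose potentials are fixed, which gives (ii).
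\end{proof}

We record four consequences.

\smallskip\noindent(a) By induction, the interior sites of a cell $Y$ of $X$ collect no dose until $Y$ is entered. From then on the cluster in $Y$ follows the free growth of $Y$, at speed at most $1$, until that growth is complete or is stopped for good. The speed is $1$ if $Y$ and $X$ have the same far pole.

\smallskip\noindent(b) The junction terms in \eqref{eq:series} show that the duration of a branch, or of a $k$-cell with $k\ge1$, has no atoms. So each bundle almost surely has a unique fastest branch, its \emph{winner}.

\smallskip\noindent(c) Every site of the cluster in $G_k$ is the near pole or an interior site of an entered $j$-cell. By (a), whether a cell $Y$ is entered is independent of $N_Y$. Hence
\begin{equation}\label{eq:entered}
\E N_k\le\E(\text{number of entered $j$-cells of }G_k)\;\E N_j .
\end{equation}

\noindent(d) In $G_n$ the total current is at least $r^{-n}$, and there are at most $h^n$ interior sites. So at all times some site collects dose at rate at least $(hr)^{-\eta n}$, and
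\begin{equation}\label{eq:crude}
T_n\le(hr)^{\eta n}\sum_x\xi_x .
\end{equation}

\section{Balanced Bundles and Holes}\label{sec:bal}

Fix an integer $m\ge2$, to be chosen later. Let $P$ be the bundle of a $k$-cell, where $k\ge m+2$. A $(k-j)$-cell of $P$ is \emph{$j$-terminal} if it has the same far pole as $P$. Put $\kappa=b$ if $a=0$ and $\kappa=1$ otherwise. Each branch has $\kappa^{j-1}$ such cells, and their conductances add up to
\[
g_j=\gamma^{j-1}r^{-(k-1)},\qquad\text{where }\gamma=\kappa r\ge2 .
\]
For $j\le m+1$, Rayleigh monotonicity gives, for each branch $B$,
\begin{equation}\label{eq:ray}
\begin{aligned}
C_B&\ge g_j&&\text{if all $j$-terminal cells of $B$ have been entered,}\\
C_B&\le g_j&&\text{if none of them has been entered.}
\end{aligned}
\end{equation}

In the free growth of $P$, let $\sigma<T_P$ be the first time at which an $(m+1)$-terminal cell is entered. We call $P$, and also its $k$-cell, \emph{balanced} if all $m$-terminal cells of $P$ are entered strictly before $\sigma$. Let $q_k$ be the probability that a $k$-cell is not balanced.

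\begin{proposition}\label{prop:hole}
With probability at least $q_k/2$, some $(k-m-1)$-cell of $P$ is never entered. Consequently
\begin{equation}\label{eq:loss}
\E N_k\le(h^{m+1}-q_k/2)\,\E N_{k-m-1}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $P$ is not balanced. By a fixed rule choose an $(m+1)$-terminal cell $Z$ entered at time $\sigma$, an $m$-terminal cell $Y$ not entered before $\sigma$, and a child $Y'$ of $Y$ containing the near pole of $Y$. The cells $Z$ and $Y'$ are distinct $(k-m-1)$-cells, and their interior sites have collected no dose by time $\sigma$. Given the growth up to $\sigma$, the variables $T_Z$ and $T_{Y'}$ are therefore independent with the same atomless law. So $T_Z<T_{Y'}$ with conditional probability $1/2$.

By (a) we have $T_P\le\sigma+T_Z$. The far pole of $Y'$ can be reached only through $Y'$, hence not before time $\sigma+T_{Y'}$. So if $T_Z<T_{Y'}$, a child of $Y$ which follows $Y'$ is never entered. Since $P$ is a series factor of its $k$-cell, \eqref{eq:loss} follows from \eqref{eq:entered}.
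\end{proof}

\section{Amplification of a Delay}\label{sec:delay}

Let $X$ and $X'$ be the same network with two assignments of thresholds. We write $X'\succeq X$ if $I_{X'}(F)\ge I_X(F)$ for all nondecreasing $F\ge0$. If $F$ is nondecreasing, then so is $F^\rho$. By \eqref{eq:series}, the relation $\succeq$ thus passes from a series factor to the whole connection. It also passes from a winner to its bundle.

\begin{proposition}\label{prop:mono}
Let $P'$ be obtained from the bundle $P$ by changing one branch $B$ to $B'\succeq B$, and suppose that $B'$ is the winner of $P'$. Then $B$ is the winner of $P$, and $P'\succeq P$. More precisely, let $\delta=T_{B'}-T_B$ and let $C^*$ be the sum of the conductances of the other branches. For all nondecreasing $F\ge0$,
\begin{equation}\label{eq:gain}
I_{P'}(F)-I_P(F)\ge\int_0^{T_B}\Big[F\big(C_B(t)+C^*(t+\delta)\big)-F\big(C_B(t)+C^*(t)\big)\Big]dt\ge0 .
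\end{equation}
\end{proposition}

\begin{proof}
Taking $F=1$ gives $\delta\ge0$, so $B$ wins. Fix $t<T_B$ and take for $F$ the indicator of $[C_B(t),\infty)$. We see that $C_{B'}\ge C_B(t)$ on a set of length at least $T_B-t$. This set is a final interval of $[0,T_{B'})$, so $C_{B'}(t+\delta)\ge C_B(t)$. Hence, for any nondecreasing $F\ge0$,
\[
I_{P'}(F)\ge\int_0^{T_B}F\big(C_{B'}(t+\delta)+C^*(t+\delta)\big)dt\ge\int_0^{T_B}F\big(C_B(t)+C^*(t+\delta)\big)dt .
\]
Subtract $I_P(F)$, and recall that $C^*$ is nondecreasing.
\end{proof}

Define
\[
\Lambda=\Big(\frac{\gamma^{m-1}}4\Big)^\eta\Big[\Big(1+\frac1{2\gamma+4}\Big)^\eta-1\Big].
\]
Since $\eta>0$, we have $\Lambda\to\infty$ as $m\to\infty$.

\begin{proposition}\label{prop:amp}
In Proposition \ref{prop:mono}, suppose that $P$ is the bundle of a $k$-cell and is balanced. Let $F(c)=(1+\rho c)^\eta$ with $\rho\ge r^{k-1}/b$. There is $\delta_0>0$, depending only on the thresholds in $P$, such that
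\[
I_{P'}(F)-I_P(F)\ge\Lambda\min(\delta,\delta_0).
\]
\end{proposition}

\begin{proof}
Let $\tau<\sigma$ be the time at which the last $m$-terminal cell is entered. By \eqref{eq:ray},
\[
C_B\le\gamma g_m\text{ on }[0,\tau],\qquad C^*(\tau)\ge(b-1)g_m,\qquad C^*(0)\le(b-1)g_1\le(b-1)g_m/2 .
\]
Let $x=0$ if $\eta\ge1$ and $x=\gamma g_m$ if $\eta<1$, and put $\Phi(c)=F(x+c)$. In the first case $F$ is convex and in the second it is concave. In both cases the integrand in \eqref{eq:gain} is at least $\Phi(C^*(t+\delta))-\Phi(C^*(t))$ for $t\le\tau$.

Let $\delta_0$ be the first jump time of $C^*$, and $\delta'=\min(\delta,\delta_0)$. The integral in \eqref{eq:gain} is then at least
\[
\int_\tau^{\tau+\delta'}\Phi(C^*(t))\,dt-\int_0^{\delta'}\Phi(C^*(t))\,dt\ge\delta'\big[\Phi(C^*(\tau))-\Phi(C^*(0))\big].
\]
Put $y=(b-1)\rho g_m$, so that $y\ge\gamma^{m-1}/2\ge1$. The number $y'=1+\rho x+y/2$ lies between $y/2$ and $(\gamma+2)y$. The last bracket is at least
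\[
(y'+y/2)^\eta-(y')^\eta\ge(y/2)^\eta\Big[\Big(1+\frac1{2\gamma+4}\Big)^\eta-1\Big]\ge\Lambda .\qedhere
\]
\end{proof}

\section{A Random Site of the Backbone}\label{sec:back}

The \emph{backbone} of $G_n$ is the path from $o$ to $z$ which takes the winner in every bundle that it meets. A cell on the backbone has $\ell$ children on the backbone. Given the thresholds, let $X_n=G_n$, and for $k=n-1,\dots,1$ choose $X_k$ uniformly among the $\ell$ backbone children of $X_{k+1}$. Let $v$ be the site which follows the near pole of $X_1$ on the backbone. We write $\hat\PP$ and $\hat\E$ for the joint law of $v$ and the thresholds.

There are at most $h^n$ possible sites $v$, and $v$ determines $X_1,\dots,X_n$. For every nonnegative function $f$ of $v$ and the thresholds,
\begin{equation}\label{eq:tilt}
\hat\E f\le h^n\max_v\E\big[f(v)\,;\ v\text{ is on the backbone}\big].
\end{equation}

In this section $k$ ranges over $m+2,\dots,n-1$. Call $k$ \emph{favorable} if $X_{k-1}$ lies in the bundle of $X_k$ and $X_k$ contains the near pole of $X_{k+1}$. This depends only on $v$, and has $\hat\PP$-probability $p=s/\ell^2$. Let $M$ be the number of favorable $k$ for which $X_k$ is balanced. Put $K=h^2(hr)^\eta$, and assume that $\Lambda>1$.

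\begin{proposition}\label{prop:few}
$\hat\E M\le n\log K/\log\Lambda+O(1)$.
\end{proposition}

\begin{proof}
Fix $v$ and all thresholds except $u=\xi_v$. Let $P_1\subset\dots\subset P_j$ be the bundles having $v$ as an interior site. Let $B_i$ be the branch of $P_i$ containing $v$, and $B_{j+1}=G_n$. Then $v$ is a junction of $B_1$, and the resistance from $v$ to the far pole of $B_1$ is at least $1$. Also $P_i$ is a series factor of $B_{i+1}$; let $\rho_i\ge0$ be the resistance which follows it there.

Let $U$ be the set of $u$ for which every $B_i$ is the unique winner of $P_i$. Take $u<u'$ with $u'\in U$, and put $\delta_i=T_{B_i(u')}-T_{B_i(u)}$. By \eqref{eq:series} we have $B_1(u')\succeq B_1(u)$ and $\delta_1\ge u'-u$. Applying Proposition \ref{prop:mono} and \eqref{eq:series} alternately, we find that $u\in U$, that $P_i(u')\succeq P_i(u)$ for all $i$, and that
\[
\delta_{i+1}=I_{P_i(u')}(F_i)-I_{P_i(u)}(F_i),\qquad F_i(c)=(1+\rho_ic)^\eta .
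\]
Since $F_i-1$ is nonnegative and nondecreasing, $\delta_{i+1}\ge\delta_i$. Thus $U$ is an interval, and $T_n$ is increasing on it.

If $k$ is favorable, the bundle of $X_k$ is one of the $P_i$. In $B_{i+1}$ it is followed by a $(k-1)$-cell if $a\ge1$, and by a $k$-cell if $a=0$. In either case $\rho_i\ge r^{k-1}/b$. If $X_k$ is also balanced at the value $u$, Proposition \ref{prop:amp} gives $\delta_{i+1}\ge\Lambda\min(\delta_i,\delta_0)$, with $\delta_0>0$ independent of $u'$. Letting $u'\downarrow u$, we conclude that the lower right derivative of $T_n$ at each interior point $u$ of $U$ is at least $\Lambda^{M(u)}$.

The integral of the derivative of an increasing function is at most its total increase. So \eqref{eq:crude} gives, for every integer $t\ge1$,
\[
\int_{U\cap(t-1,t]}\Lambda^{M(u)}du\le(hr)^{\eta n}\Big(t+\sum_{x\ne v}\xi_x\Big).
\]
Multiply by $\beta e^{-(t-1)/\beta}$, which bounds the density of $\xi_v$ on $(t-1,t]$. Sum over $t$ and average over the other thresholds. We obtain
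\[
\E[\Lambda^M;\ v\text{ is on the backbone}]=O\big(h^n(hr)^{\eta n}\big),
\]
uniformly in $v$. By \eqref{eq:tilt}, $\hat\E\Lambda^M=O(K^n)$, and Jensen's inequality finishes the proof.
\end{proof}

So most of the cells $X_k$ are unbalanced. But these cells have been selected for winning, and they might be very untypical. We avoid this difficulty by looking at their siblings, to which the usual entropy inequality applies.

\begin{proposition}\label{prop:sib}
For every $\theta>0$,
\[
\sum_k\hat\PP(X_k\text{ is not balanced})\le\frac{n\log h}\theta+\frac{he^\theta}\theta\sum_kq_k .
\]
\end{proposition}

\begin{proof}
Let $\chi_k$ be the indicator that $X_{k+1}$ has an unbalanced child other than $X_k$. Condition on the thresholds and on $X_{k+1}$, and suppose that $j$ of its $\ell$ backbone children are unbalanced. Then $X_k$ is unbalanced with probability $j/\ell$. The probability that $\chi_k=1$ is at least $(\ell-1)/\ell\ge1/\ell$ if $j=1$, and is $1$ if $j\ge2$. Hence
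\[
\hat\PP(X_k\text{ is not balanced})\le\hat\E\chi_k .
\]

For a fixed $v$, the variables $\chi_k$ depend on disjoint sets of thresholds. Under $\PP$ they are therefore independent, and $\E\chi_k\le hq_k$. By Jensen's inequality and \eqref{eq:tilt},
\[
\exp\Big(\theta\sum_k\hat\E\chi_k\Big)\le\hat\E\exp\Big(\theta\sum_k\chi_k\Big)\le h^n\prod_k(1+he^\theta q_k).
\]
Now take logarithms.
\end{proof}

\section{Completion of the Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:compl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $m$ so large that $\log\Lambda\ge4p^{-1}\log K$, and let $\theta=4p^{-1}\log h$. These choices depend only on $a,b,s,\eta$. From the definition of $M$,
\[
p(n-m-2)\le\hat\E M+\sum_k\hat\PP(X_k\text{ is not balanced}).
\]
Propositions \ref{prop:few} and \ref{prop:sib} bound the right hand side by $pn/2+he^\theta\theta^{-1}\sum_kq_k+O(1)$. Therefore
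\begin{equation}\label{eq:density}
\sum_{k=m+2}^{n}q_k\ge c_1n-O(1),\qquad c_1=\frac{p\,\theta}{2he^\theta}.
\end{equation}

Let $x_k=h^{-k}\E N_k$. We have $x_0=1$, and the sequence is nonincreasing by \eqref{eq:entered}. Multiplying the inequalities \eqref{eq:loss} gives
\[
x_n^{m+1}\le\prod_{k=m+2}^n\frac{x_k}{x_{k-m-1}}\le\exp\Big(-\frac1{2h^{m+1}}\sum_{k=m+2}^nq_k\Big).
\]
So $\E N_n=O(L^{d-\varepsilon})$ with $\varepsilon=c_1/\big(2(m+1)h^{m+1}\log\ell\big)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $N_n\le n^2L^{d-\varepsilon}$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $N_n\le j<N_{n+1}$, the radius of $A_j$ is at least $\ell^n-1$. The first claim follows from the bound on $N_{n+1}$ just obtained.

The bundles of $G_1,G_2,\dots$ have disjoint interiors in $G_\infty$. So the events that the bundle of $G_n$ contains an $(n-m-1)$-cell which is never entered are independent. By Proposition \ref{prop:hole}, \eqref{eq:density} and the strong law of large numbers, they occur for a set of $n$ of lower density at least $c_1/2$. The interior of such a cell is connected, stays vacant, and has at least $h^{n-m-2}$ sites. It lies in a hole, because both poles of the bundle become occupied.
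\end{proof}

\begin{remark}\rm
Both noise and the condition $\eta>0$ are needed. If all thresholds are equal, then all branches of a bundle finish together, and every interior site of $G_n$ is occupied.

For $\eta=0$, let every boundary site join at rate one (the Eden model). There are at most $b^L$ simple paths from $o$ to $z$, each with $L-1$ interior sites. A union bound gives $T_n\ge cL$ with probability tending to one, for some $c>0$. With probability tending to one, an $(n-j)$-cell containing $o$ is full by time $2L\ell^{-j}$. Fixing $j$ with $2\ell^{-j}<c$, we see that $N_n$ has order $L^d$.
\end{remark}

\section{Lower Bound for the Dimension}

From now on $a=0$ and the thresholds are exponential. Let $Q_n=\int_0^{T_n}\sum_xJ(x)^\eta\,dt$ be the total dose. Sites join at total rate $\sum_xJ(x)^\eta$, so $N_n-1$ is the value at time $Q_n$ of a Poisson process of rate one. In particular
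\begin{equation}\label{eq:poisson}
\E N_n=1+\E Q_n,\qquad\PP(N_n\le x/2,\ Q_n\ge x)\le e^{-x/8}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Number the children of a branch of $G_{n+1}$ as $Y_1,\dots,Y_s$, starting from the far pole. Since $C_{Y_i}\ge r^{-n}$, formula \eqref{eq:series} shows that the duration of the branch is at least $\sum_ii^\eta T_{Y_i}$. Let $\varphi_n(\lambda)=\E\exp(-\lambda s^{-\eta n}T_n)$. By a union bound over the branches and Jensen's inequality,
\[
\varphi_{n+1}(\lambda)\le b\prod_{i=1}^s\varphi_n\big((i/s)^\eta\lambda\big)\le b\,\varphi_n(\lambda)^\omega .
\]
We have $\omega>1$ and $T_1>0$, so we can fix $\lambda$ with $b^{1/(\omega-1)}\varphi_1(\lambda)\le e^{-1}$. Then $\varphi_n(\lambda)\le\exp(-\omega^{n-1})$. Hence
\[
T_n\ge s^{\eta n}\omega^{n-1}/(2\lambda)
\]
except on an event of probability at most $\exp(-\omega^{n-1}/2)$.

By Proposition \ref{prop:rules} and induction, at most $b^n$ sites receive current at any one time. The total current is at least $(b/s)^n$. Using H\"older's inequality if $\eta\ge1$ and subadditivity if $\eta<1$, we get
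\[
\sum_xJ(x)^\eta\ge b^{\min(\eta,1)n}s^{-\eta n}.
\]
So $Q_n\ge\big(\omega b^{\min(\eta,1)}\big)^n/(2\lambda\omega)$ outside the same event. The theorem follows from \eqref{eq:poisson} and the Borel--Cantelli lemma.
\end{proof}

\section{The Dimension of DLA for a Large Scale Factor}

Let $\eta=1$, so that the dose is the electric charge absorbed. Let $W_k$ be $Q_k$ plus an independent threshold. Put $w_k=\E W_k=\E N_k$, and let $\nu_k$ be the standard deviation of $W_k/w_k$. We will see that the noise level $\nu_k$ is attracted to a nonzero value.

Let $\bar\Phi$ be the standard normal tail, and define $\zeta$ by $b\bar\Phi(\zeta)=1$. Thus $\zeta\sim\sqrt{2\log b}$. We write $\|Y\|=\inf\{t:\E e^{|Y|/t}\le2\}$ and use two standard facts.

\smallskip\noindent(F1) (Bernstein's inequality \cite[Section 2.8]{V}.) A sum of $j$ independent centered variables of norm at most $t$ exceeds $y$ in absolute value with probability at most $2\exp\big(-c\min(y^2/(jt^2),\,y/t)\big)$. Hence it has norm $O(t\sqrt j)$. By Etemadi's inequality, so does the largest absolute partial sum.

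\smallskip\noindent(F2) (Cram\'er's theorem in cumulant form \cite[Lemma 2.3]{SS}.) Let $Z$ have mean $0$ and variance $1$, and let its $j$-th cumulant be at most $j!/\Delta^{j-2}$ in absolute value for all $j\ge3$. Then $\PP(\pm Z>y)/\bar\Phi(y)\to1$ as $\Delta\to\infty$, uniformly for $0\le y=o(\Delta^{1/3})$.

\begin{proposition}\label{prop:rg}
There is an absolute constant $\alpha$, which may be taken as large as we wish, with the following property for large $s$. If
\begin{equation}\label{eq:class}
s^{-3/5}\le\nu_k\le1\qquad\text{and}\qquad\|W_k/w_k-1\|\le\alpha\nu_k,
\end{equation}
then $\|W_{k+1}/w_{k+1}-1\|\le\alpha\nu_{k+1}$. Moreover, with $\Sigma=\nu_ks^{3/2}/\sqrt3$,
\begin{equation}\label{eq:flow}
\nu_{k+1}^2\sim\frac{\pi^2\,\Sigma}{12\,\zeta^3s^2},\qquad1-\frac{w_{k+1}}{bs\,w_k}\sim\frac{\sqrt{2\Sigma\zeta}}s
\end{equation}
as $s\to\infty$, uniformly in $k$.
\end{proposition}

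\begin{proof}
Implied constants may depend on $\alpha$ unless they are called absolute.

\emph{Step 1: the charge of one branch.} Number the children of a branch of $G_{k+1}$ from the far pole. Let $W^{(i)}$ be the charge of child $i$ plus the threshold of its far pole. For $i=1$ we use a dummy threshold, absorbed in no time at the very end. The $W^{(i)}$ are independent copies of $W_k$.

Measure charge in units of $w_k$, resistance in units of $r^k$, and time in units of $w_kr^k$. While $W^{(i)}$ is being absorbed, the resistance of the branch lies in $[i-1,i]$. Time is the integral of resistance with respect to charge. So the duration of the branch is
\[
S=\sum_{i=1}^s\big[(i-1)W^{(i)}/w_k+\Theta_i\big],
\]
where $\Theta_i\in[0,W^{(i)}/w_k]$ is the free duration of child $i$. Let
\[
R=1+\max_{i\le s}\big|(W^{(1)}+\dots+W^{(i)})/w_k-i\big| .
\]
By (F1), $\|R\|=O(1+\nu_k\sqrt s)$. When the charge still to be absorbed is $y$, the resistance is within $R$ of $y$. If $x$ is the charge remaining at time $t\le S$, it follows that $|S-t-x^2/2|\le Rx$, and so $|x-\sqrt{2(S-t)}|\le2R$. The charge absorbed by time $t$ is therefore within $3R$ of $s-\sqrt{2(S-t)}$.

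Apply this to all $b$ branches at the time $S_{\min}=\min_jS_j$. We get
\begin{equation}\label{eq:sqrt}
\frac{W_{k+1}}{b\,w_k}=s-\frac1b\sum_{j=1}^b\sqrt{2(S_j-S_{\min})}+\mathcal E,\qquad\|\mathcal E\|=O(1+\nu_k\sqrt s).
\end{equation}
By \eqref{eq:class}, $\|\mathcal E\|=o(\sqrt\Sigma\,\zeta^{-3/2})$.

\emph{Step 2: the winner.} The sum of the $\Theta_i$ has standard deviation $O(\sqrt s)=o(\Sigma)$. So $S$ has standard deviation $\Sigma'\sim\Sigma$. Put $Z_j=(S_j-\E S)/\Sigma'$. Each $Z_j$ is a sum of $s$ independent centered terms of norm $O(s^{-1/2})$. A centered variable of norm $t$ has $i$-th cumulant at most $i!\,(O(t))^i$ in absolute value. Hence (F2) applies with $\Delta$ of order $\sqrt s$, and it covers $y\le s^{1/7}$.

Define $\Gamma$ by $\min_jZ_j=-\zeta-\Gamma/\zeta$. By (F2), $\PP(\Gamma\le x)\to\exp(-e^{-x})$. This Gumbel law has variance $\pi^2/6$. We claim that $\|\Gamma\|$ is bounded by an absolute constant once $s$ is large. Let $x\ge0$.

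If $\zeta+x/\zeta\le s^{1/7}$, then $\PP(\Gamma>x)\le2b\bar\Phi(\zeta+x/\zeta)\le2e^{-x}$. For larger $x$ the same bound follows from (F1).

If $x\le\zeta^2$, then $b\bar\Phi(\zeta-x/\zeta)\ge e^{x/2}$, so $\PP(\Gamma<-x)\le\exp(-e^{x/2}/2)$. If $x=\zeta^2+\zeta y$ with $y>0$, then (F1) and (F2) give $\PP(Z_1>y)\le e^{-c(1+y)}$ with $c=c(\alpha)>0$. Thus $\PP(\Gamma<-x)\le e^{-cb(1+y)}\le e^{-x}$. This proves the claim.

\emph{Step 3: the losers.} Let $\psi(t)=b^{-1}\sum_j\sqrt{(t+Z_j)_+}$. The average in \eqref{eq:sqrt} equals $\sqrt{2\Sigma'}\,\psi(\zeta+\Gamma/\zeta)$. Since $|\sqrt{(\zeta+Z_j)_+}-\sqrt\zeta|\le|Z_j|/\sqrt\zeta$, we have $\E\psi(\zeta)\sim\sqrt\zeta$ and $\|\psi(\zeta)-\E\psi(\zeta)\|=O(b^{-1/2})$.

Let $\Pi$ be the fraction of indices $j$ with $|Z_j|>\sqrt\zeta$. By (F1), $\|\Pi\|=o(\zeta^{-2})$. Put
\[
\Gamma'=2\zeta^{3/2}\big[\psi(\zeta+\Gamma/\zeta)-\psi(\zeta)\big].
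\]
The indices counted by $\Pi$ contribute at most $2\Pi\zeta\sqrt{|\Gamma|}\le|\Gamma|+\Pi\zeta^2$ to $|\Gamma'|$. For the other indices $\zeta+Z_j\sim\zeta$. They contribute at most $3|\Gamma|$ in absolute value, and they contribute $(1-\Pi)(\Gamma+o(1))$ when $\Gamma$ is bounded. So $\Gamma'-\Gamma\to0$ in probability, and $\|\Gamma'\|$ is bounded by an absolute constant. In particular $\operatorname{Var}\Gamma'\to\pi^2/6$.

Now \eqref{eq:sqrt} reads
\[
\frac{W_{k+1}}{b\,w_k}=s-\sqrt{2\Sigma'}\,\E\psi(\zeta)-\sqrt{\Sigma'/2}\;\zeta^{-3/2}\,(\Gamma'+\mathcal E'),\qquad\|\mathcal E'\|=o(1).
\]
We have $\sqrt{\Sigma\zeta}=o(s)$, so taking the mean and the variance gives \eqref{eq:flow}. The centered and normalized version of $\Gamma'+\mathcal E'$ has norm at most an absolute constant. Any $\alpha$ above this constant will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
The variable $W_0$ is exponential, so \eqref{eq:class} holds for $k=0$, with $\nu_0=1$, if $\alpha$ is large enough. Put
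\[
\nu_*=\frac{\pi^2}{12\sqrt3\,\zeta^3\sqrt s}.
\]
The first relation in \eqref{eq:flow} says that
\[
\log(\nu_{k+1}/\nu_*)=\tfrac12\log(\nu_k/\nu_*)+o(1).
\]
By induction $\nu_*/2\le\nu_k\le1$ and \eqref{eq:class} hold for all $k$, and $\limsup_k|\log(\nu_k/\nu_*)|=o(1)$. For all large $k$ we thus have $\Sigma\sim\pi^2s/(36\zeta^3)$. The second relation in \eqref{eq:flow} becomes
\[
\log\frac{w_{k+1}}{w_k}=\log(bs)-\frac{\pi+o(1)}{6\sqrt{s\log b}} .
\]
This is the assertion of the theorem with $\E N_n$ in place of $N_n$.

Markov's inequality gives $N_n\le n^2w_n$ eventually. For the lower bound, Chebyshev's inequality and \eqref{eq:poisson} show that $\PP(N_k<w_k/8)\le1/2$ for large $k$. The winner of $G_{k+1}$ contains $s$ completed cells, so
\[
\PP(N_{k+1}<x)\le b\,\PP(N_k<x)^s .
\]
For large $s$ we have $b^{1/(s-1)}\le4/3$, and iteration gives $\PP(N_{k+j}<w_k/8)\le(2/3)^{s^j}$. Take $j=\lceil\log n\rceil$ and $k=n-j$. By the Borel--Cantelli lemma and \eqref{eq:entered}, almost surely $N_n\ge w_n(bs)^{-j}/8$ for all large $n$. Hence $\log N_n=\log w_n+O(\log n)$, and the theorem follows.
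\end{proof}

\chapter*{Glossary}

\begin{description}
\item[$\ell,h,r$:] factors by which length, volume and resistance grow from $G_k$ to $G_{k+1}$.
\item[$\xi_x$, $J(x)$:] threshold of the site $x$, and current into it.
\item[$T_X,N_X,C_X$:] duration, final size and conductance of the free growth of $X$.
\item[$I_X(F)$:] time integral of $F(C_X)$.
\item[$q_k$:] probability that a $k$-cell is not balanced.
\item[$\Lambda$:] lower bound for the amplification of a delay by a balanced bundle.
\item[$X_k$:] the $k$-cell containing the random backbone site $v$.
\item[$w_k,\nu_k$:] mean and relative standard deviation of the charge $W_k$.
\end{description}

\end{document}
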